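\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\Comp}{{\mathbb C}}
\newcommand{\D}{{\rm D}}
\newcommand{\Db}{{\bf D}^{b}}
\newcommand{\Dc}{{\bf D}_{\Real\text{-}c}^{b}}
\newcommand{\Lb}{{\mathcal F}}
\newcommand{\ME}{{\mathcal E}}
\newcommand{\RG}{R\varGamma}
\newcommand{\SHom}{{\mathcal H}om}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\MS}{{\rm SS}}
\newcommand{\e}{\varepsilon}
\newcommand{\simto}{\overset{\sim}{\longrightarrow}}

\title{A short proof of the hyperbolic localization formula for
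Lefschetz cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ike, Matsui and Takeuchi showed that the Lefschetz cycle of a constructible
sheaf along a smooth fixed point component is the characteristic cycle of the
trace function of a hyperbolic localization. We give a short proof of their
theorem under the same hypotheses. Near a fixed point we cut the sheaf in two
by a wedge, and we compute the cycle of each piece by moving the class of the
identity off the diagonal. The proof needs neither the invariance of Lefschetz
cycles under specialization and homotopy nor the formula for isolated fixed
points.
\end{abstract}

\section{Introduction}

A Lefschetz fixed point formula writes a global trace as a sum of terms
attached to the components of the fixed point set, and it becomes useful once
these terms can be computed. Let $\phi\colon X\to X$ be an endomorphism of a
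real analytic manifold, $F\in\Dc(X)$ an $\Real$-constructible complex of
$\Comp_X$-modules and $\Phi\colon\phi^{-1}F\to F$ a morphism. When $\supp(F)$
is compact, Kashiwara \cite{K} proved that
\begin{equation}
\sum_j(-1)^j\tr\{H^j(X;F)\overset{\Phi}{\longrightarrow}H^j(X;F)\}
=\sum_i c(F,\Phi)_{M_i},
\end{equation}
where $c(F,\Phi)_{M_i}\in\Comp$ is the local contribution from the fixed point
component $M_i$. He computed the contributions of transversal isolated fixed
points. Goresky and MacPherson \cite{GM} treated components of any dimension
along which $\phi$ is weakly hyperbolic.

Fix a component $M_i$ and let $M$ be its regular part. Denote by
$\phi'\colon T_MX\to T_MX$ the map induced by $\phi$ on the normal bundle.
Throughout the paper we assume:
\begin{equation}\label{eq:hyp}
\begin{gathered}
\supp(F)\cap M_i\subset M,\\
\text{$1$ is not an eigenvalue of $\phi'_x$ for any $x\in\supp(F)\cap M$.}
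\end{gathered}
\end{equation}
In this situation Matsui and Takeuchi \cite{MT} refined the local contribution
to a Lagrangian cycle $LC(F,\Phi)_M$ in $T^*M$, the Lefschetz cycle. On the
other hand, for an expanding subbundle $\ME$ of $T_MX$ near $x\in M$, the
specialization $\nu_M(F)$ has a hyperbolic localization $\nu_M(F)^{!-1}_\ME$ in
the sense of Braden \cite{B}. Its stalk at $x$ is $\RG_c(\ME_x;\nu_M(F))$, and
one sets
\begin{equation}
\theta(F,\Phi)_M(x):=\sum_j(-1)^j\tr\{H^j_c(\ME_x;\nu_M(F))
\overset{\Phi}{\longrightarrow}H^j_c(\ME_x;\nu_M(F))\}
\end{equation}
(see Definition \ref{dfn:theta}). Our aim is to give a simple proof of the
following theorem of Ike, Matsui and Takeuchi, which settled a conjecture of
Goresky and MacPherson for smooth components.

\begin{thm}[{\cite[Theorem 1.2]{IMT}}]\label{thm:main}
Under the condition \eqref{eq:hyp}, the function $\theta(F,\Phi)_M$ is
constructible and
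\begin{equation}\label{eq:main}
LC(F,\Phi)_M=CC(\theta(F,\Phi)_M)
\end{equation}
in $T^*M$. If $\supp(F)\cap M$ is compact, then $c(F,\Phi)_M$ is the Euler
integral
\begin{equation}\label{eq:main2}
c(F,\Phi)_M=\int_M\theta(F,\Phi)_M.
\end{equation}
\end{thm}

The proof in \cite{IMT} has five stages. One shows that Lefschetz cycles are
invariant under specialization, makes $\phi'$ hyperbolic by a homotopy, extends
Kashiwara's formula to families, and treats the case $\phi=\id_X$. Finally one
compares multiplicities along a $\mu$-stratification by Morse theory and the
microlocal index theorem of \cite{MT}. Ike \cite{I2} shortened the last stage
by means of shrinking subbundles and kept the other four. His is the simplest
earlier proof known to us.

Our argument goes through none of these stages. It stays on $X$ and never
changes $\phi$. Near $x\in M$ we take an open wedge $U$ around the expanding
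directions, with closed complement $Z\supset M$. The Lefschetz cycle of $F$ is
the sum of those of $\RG_Z(F)$ and $\RG_U(F)$ (Section \ref{sec:add}). The
second cycle is zero, and the first is the characteristic cycle of a function
whose value at $x$ is the trace on the stalk $\RG_Z(F)_x$. Both facts come from
one observation (Section \ref{sec:index}). In coordinates centered at $x$, the
cohomology of a constructible sheaf on a thin convex neighborhood of the
segment $[0,z]$ is its stalk at $0$. Hence the class of the identity can be
moved from the diagonal to $X\times\{x\}$, where it is the identity of a
finite-dimensional complex. This move does not cross the graph of $\phi$ unless
$\phi'_x$ has a \emph{real} eigenvalue $\geq1$ in the directions of the
support. For this reason eigenvalues on the unit circle cause no trouble.
Specialization appears only in Section \ref{sec:hyp}, where the stalk trace is
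identified with $\theta(F,\Phi)_M(x)$.

Several ideas are borrowed. Separating contracting from expanding regions goes
back to \cite{K} and \cite{GM}. Splitting a trace along an invariant subset is
standard in the \'etale setting; see Varshavsky \cite{V1,V2}, who then uses
specialization and, in \cite{V2}, a homotopy. We view Lefschetz cycles through
the trace kernels of \cite{KS2} and \cite{I1}. Moving the diagonal onto a
product is familiar from Morse theory (see Harvey-Lawson \cite{HL}). What we
add is its local form for constructible sheaves, Lemma \ref{lem:diag}, and its
use in Proposition \ref{prp:key}. Apart from the construction of
$LC(F,\Phi)_M$, we quote only general results from the book \cite{KS}.

\section{Preliminary notions and known results}\label{sec:pre}

Our notation is that of \cite{KS}. The trace of an endomorphism of a complex is
the alternating sum of its traces on cohomology. We write $\D$ for Verdier
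duality, $\delta\colon X\to X\times X$ for the diagonal embedding, $\Delta$ for
its image and $q_1,q_2$ for the projections of $X\times X$. The normal bundle
of $\Delta$ is identified with $TX$ by $(w_1,w_2)\mapsto w_1-w_2$, and dually
the conormal bundle with $T^*X$. Projections of cotangent bundles are denoted
by $\pi$.

\begin{prp}[\cite{KS}]\label{prp:facts}
Let $G,G'\in\Dc(X)$ and $L\in\Db(X\times X)$.
\begin{enumerate}
\item[\rm(i)] {\rm(Proposition 3.4.4)} We have
$G'\boxtimes\D G\simeq R\SHom(q_2^{-1}G,q_1^!G')$. Hence for a closed subset
$S\subset X\times X$, by adjunction,
\begin{equation}\label{eq:adj}
H^0_S(X\times X;G'\boxtimes\D G)\simeq\Hom(S\circ G,G'),
\end{equation}
where $S\circ G:=Rq_{1!}((q_2^{-1}G)_S)$.
\item[\rm(ii)] {\rm(Theorem 4.3.2)} We have
$R\pi_*\mu_\Delta(L)\simeq\delta^!L$. For $p\in T^*_zX$,
\begin{equation}\label{eq:stalk}
H^j(\mu_\Delta(L))_p\simeq\varinjlim_S H^j_S(L)_{(z,z)},
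\end{equation}
where $S$ runs over the closed sets such that $p$ is positive on
$C_\Delta(S)_z\setminus\{0\}$.
\item[\rm(iii)] {\rm(Corollary 5.4.10)} The support of
$\mu_\Delta(G'\boxtimes\D G)$ lies in $\MS(G')\cap\MS(G)$.
\item[\rm(iv)] {\rm(Corollary 5.4.19)} Let $f$ be a $C^1$ function, proper on
$\supp(G)$, with $df(z)\notin\MS(G)$ whenever $a\leq f(z)<b$. Then
$\RG(\{f<b\};G)\simto\RG(\{f<a\};G)$.
\item[\rm(v)] {\rm(Theorem 4.2.3)} The object $\nu_M(G)$ is conic, is supported
in $C_M(\supp(G))$ and restricts to $G|_M$ on the zero section. For an open
conic set $V\subset T_MX$,
\begin{equation}
H^j(V;\nu_M(G))\simeq\varinjlim_\Omega H^j(\Omega;G),
\end{equation}
where $\Omega$ runs over the open sets with
$C_M(X\setminus\Omega)\cap V=\emptyset$.
\end{enumerate}
\end{prp}

Next we recall Lefschetz cycles from \cite[Section 4]{MT}. They depend only on
the germs of $\phi$, $F$, $\Phi$ along $M$, and their formation is local on
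$M$. We therefore allow these data to be given only near a point of $M$, and
shrink neighborhoods freely. Both sides of \eqref{eq:main} vanish outside
$\supp(F)$. So we may assume that $M$ is the whole fixed point set and that no
$\phi'_x$ has the eigenvalue $1$. We drop the subscript $M$ from $LC$ and
$\theta$.

Set $h=(\phi,\id_X)\colon X\to X\times X$, $\Gamma=h(X)$ and
$K=F\boxtimes\D F$. By \eqref{eq:adj}, $\id_F$ defines a class
\begin{equation}
u\in H^0_\Delta(X\times X;K)=\Hom(\Comp_\Delta,K).
\end{equation}
The morphism $\Phi$ and the duality pairing define
\begin{equation}
e\colon K\longrightarrow K_\Gamma\simeq h_*(\phi^{-1}F\otimes\D F)
\longrightarrow h_*(F\otimes\D F)\longrightarrow h_*\omega_X.
\end{equation}
The covectors over $M$ which are fixed by the transpose of $d\phi$ form a
vector bundle $\Lb$, and restriction to $TM$ identifies $\Lb$ with $T^*M$. The
object $\mu_\Delta(h_*\omega_X)$ is supported on $\Lb$, where it is isomorphic
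to $\pi^{-1}\omega_M$. This isomorphism is normalized so that $R\pi_*$ turns it
into the base change isomorphism $\delta^!h_*\omega_X\simeq\omega_M$.

\begin{dfn}[\cite{MT}]
The Lefschetz cycle $LC(F,\Phi)$ is the image of $u$ under
\begin{equation}
H^0_\Delta(X\times X;K)\simeq H^0_{\MS(F)}(T^*X;\mu_\Delta(K))
\overset{e}{\longrightarrow}H^0_{\MS(F)\cap\Lb}(T^*M;\pi^{-1}\omega_M).
\end{equation}
The set $\MS(F)\cap\Lb$ is closed, conic, subanalytic and isotropic in $T^*M$,
so $LC(F,\Phi)$ is a Lagrangian cycle.
\end{dfn}

For a continuous section $\sigma$ of $\Lb\simeq T^*M$ and
$L\in\Db(X\times X)$, set $T_\sigma(L):=\sigma^{-1}\mu_\Delta(L)\in\Db(M)$.
Proposition \ref{prp:facts} (ii) gives a morphism
\begin{equation}\label{eq:nat}
(\delta^!L)|_M\longrightarrow T_\sigma(L),
\end{equation}
natural in $L$, which for $L=h_*\omega_X$ is the identity of $\omega_M$. In
particular, the pull-back of $LC(F,\Phi)$ by the zero section $\sigma_0$ is the
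class $e(u)\in H^0_{\supp(F)\cap M}(M;\omega_M)$. This is Kashiwara's
characteristic class, whose integral is by definition the local contribution.
Thus, when $\supp(F)\cap M$ is compact,
\begin{equation}\label{eq:c}
c(F,\Phi)_M=\int_M\sigma_0^*LC(F,\Phi).
\end{equation}

The next lemma is a well-known form of Whitney's condition (b).

\begin{lem}\label{lem:radial}
Let $\Lambda\subset T^*\Real^n$ be a closed conic subanalytic isotropic set and
$c>0$. Then $|\langle z,\xi\rangle|\leq c|z||\xi|$ for all $(z;\xi)\in\Lambda$
with $z$ sufficiently close to $0$.
\end{lem}

\begin{proof}
Otherwise the curve selection lemma gives an analytic curve $(z(s);\xi(s))$ in
$\Lambda$ with $z(0)=0$, $|\xi(s)|=1$ and
$|\langle z(s),\xi(s)\rangle|>c|z(s)|$ for $s>0$. Write $z(s)=s^ka+\cdots$ with
$a\neq0$. Then $|\langle a,\xi(0)\rangle|\geq c|a|$. But isotropy gives
$\langle z'(s),\xi(s)\rangle=0$ for $s>0$, whence $\langle a,\xi(0)\rangle=0$.
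\end{proof}

Let $\lambda$ be a Lagrangian cycle in $T^*M$. Take coordinates $y$ on $M$
centered at $x$ and set $\sigma_\pm(y)=\pm\sum_j y_j\,dy_j$. By Lemma
\ref{lem:radial}, near $x$ these sections meet $\supp(\lambda)$ only over $x$.
The local intersection numbers of $\lambda$ with them are
\begin{equation}
I^\pm_x(\lambda):=\sigma_\pm^*\lambda\in H^0_{\{x\}}(M;\omega_M)=\Comp.
\end{equation}

\begin{prp}[{\cite[Section 9.7, Theorem 9.5.6, Corollary 9.5.2]{KS}}]
\label{prp:cc}
The map $CC$ is an isomorphism from $\Comp$-valued constructible functions on
$M$ onto Lagrangian cycles in $T^*M$. For such a function $\alpha$ we have
\begin{equation}
I^+_x(CC(\alpha))=\alpha(x),\qquad I^-_x(CC(\alpha))=(\D\alpha)(x),
\end{equation}
where $\D$ is the involution induced by Verdier duality. If $\alpha$ has
compact support, then $\int_M\sigma_0^*CC(\alpha)=\int_M\alpha$.
\end{prp}

Consequently a cycle $\lambda$ is zero over any open set on which the function
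$x\mapsto I^-_x(\lambda)$ vanishes.

\section{Additivity of Lefschetz cycles}\label{sec:add}

Let $Z\subset X$ be a closed subanalytic set whose complement $U$ satisfies
$\phi(U)\subset U$. Represent $F$ and $\omega_X$ by bounded complexes of
injective sheaves, and $\Phi$ by a morphism of complexes. Then we have an exact
sequence
\begin{equation}
0\longrightarrow F^Z\longrightarrow F\longrightarrow F^U\longrightarrow0,
\qquad F^Z:=\varGamma_Z(F),\quad F^U:=\varGamma_U(F).
\end{equation}
Since $\phi^{-1}(Z)\subset Z$, the morphism $\Phi$ induces
$\Phi^Z\colon\phi^{-1}F^Z\to F^Z$ and $\Phi^U\colon\phi^{-1}F^U\to F^U$. We
denote by $K^Z,u^Z,e^Z$ and $K^U,u^U,e^U$ the data attached to these two pairs.

\begin{prp}\label{prp:add}
We have $LC(F,\Phi)=LC(F^Z,\Phi^Z)+LC(F^U,\Phi^U)$.
\end{prp}

\begin{proof}
The functors $\boxtimes$ and $\D=\SHom(\cdot,\omega_X)$ are exact on complexes,
and $e,e^Z,e^U$ are morphisms of complexes. Consider the subcomplex
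\begin{equation}
L:=F^Z\boxtimes\D F+F\boxtimes\D F^U\subset K.
\end{equation}
We have $K/L=F^U\boxtimes\D F^Z$ and $L/(F^Z\boxtimes\D F^U)=K^Z\oplus K^U$.
Let $p^Z$ and $p^U$ be the resulting maps from $L$ to $K^Z$ and $K^U$. Then
\begin{equation}\label{eq:esum}
e|_L=e^Zp^Z+e^Up^U,
\end{equation}
as one sees on each of the two terms of $L$.

Since $F^Z|_U=0$, we have $R\Hom(F^Z,F^U)=0$. By \eqref{eq:adj} this gives
$\Hom(\Comp_\Delta,K/L)=0$, so $u$ lifts to $\widetilde u\colon\Comp_\Delta\to
L$. The class $p^Z\widetilde u$ is an endomorphism of $F^Z$. Its image in
$\Hom(\Comp_\Delta,F\boxtimes\D F^Z)=\Hom(F^Z,F)$ is that of $u$, namely the
inclusion. The map $\Hom(F^Z,F^Z)\to\Hom(F^Z,F)$ is bijective by the same
vanishing, so $p^Z\widetilde u=u^Z$. In the same way, the bijection
$\Hom(F^U,F^U)\to\Hom(F,F^U)$ gives $p^U\widetilde u=u^U$.

By Proposition \ref{prp:facts} (iii), the microlocalizations of $L$, $K$, $K^Z$
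and $K^U$ are supported in $\Lambda=\MS(F^Z)\cup\MS(F^U)$. Thus $\widetilde u$
is a class in $H^0_\Lambda(T^*X;\mu_\Delta(L))$, and we apply \eqref{eq:esum}
to it.
\end{proof}

\section{Local index formulas for Lefschetz cycles}\label{sec:index}

In this section we compute $I^\pm_x(LC(F,\Phi))$ when $\phi$ has no positive
real expansion, or no nonnegative real contraction, along the support of $F$.
We begin with two lemmas in which $\phi$ plays no role. Fix $0<\e<1/2$. For
$z\in\Real^n$, let $Q(z)$ be the convex hull of $z$ and the closed ball of
radius $\e|z|$ centered at $0$:
\begin{equation}
Q(z)=\{w\ |\ |w-tz|\leq\e(1-t)|z|\ \text{for some $t\in[0,1]$}\}.
\end{equation}

\begin{lem}\label{lem:hull}
Let $G$ be an $\Real$-constructible complex near $0\in\Real^n$. Then the
restriction $\RG(Q(z);G)\to G_0$ is an isomorphism for all $z$ sufficiently
close to $0$.
\end{lem}

\begin{proof}
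We may assume that $z\neq0$, and that the inequality of Lemma \ref{lem:radial}
holds for $\MS(G)$ and $c=\e/3$ on a neighborhood of the closed ball of radius
$2|z|$. For $0<s\leq|z|$ let $Q_s$ be the open $s$-neighborhood of $Q(z)$. It
is convex with $C^1$ boundary, so the square $f$ of its gauge function is of
class $C^1$, and $Q_s=\{f<1\}$. If $\xi$ is the outer unit normal at
$w\in\partial Q_s$, convexity gives
$\langle w,\xi\rangle\geq\e|z|\geq\e|w|/2$. By homogeneity,
\begin{equation}
\langle w,df(w)\rangle\geq(\e/2)\,|w|\,|df(w)|>0\qquad(w\neq0).
\end{equation}
Hence $df(w)\notin\MS(G)$ for $0<f(w)<1$, and Proposition \ref{prp:facts} (iv)
gives $\RG(Q_s;G)\simto\RG(aQ_s;G)$ for $0<a<1$. Now let $a\to0$ and then
$s\to0$.
\end{proof}

For an open ball $B$ centered at $0$, consider the closed subsets
\begin{equation}
A:=B\times\{0\},\qquad W:=\{(z_1,z_2)\in B\times B\ |\ z_2\in Q(z_1)\}
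\end{equation}
of $B\times B$. The set $W$ contains both $A$ and $\Delta$. In the rest of this
section, cohomology with supports is taken on $B\times B$ unless another space
is indicated.

\begin{lem}\label{lem:diag}
Let $G,G'$ be $\Real$-constructible near $0$ and let $P_B$ be the constant
complex on $B$ with stalk $P=G_0$. If $B$ is sufficiently small, then
\begin{equation}\label{eq:diag}
\Hom(P_B,G'|_B)\simeq H^0_A(G'\boxtimes\D G)\simto H^0_W(G'\boxtimes\D G).
\end{equation}
If $G'=G$, the image in $H^0_W(G\boxtimes\D G)$ of
$\id_G\in H^0_\Delta(G\boxtimes\D G)$ corresponds to a morphism
$\iota\colon P_B\to G|_B$ which is the identity on stalks at $0$.
\end{lem}

\begin{proof}
The inclusions of $A$ and $\Delta$ in $W$ induce morphisms
\begin{equation}
P_B=A\circ G\longleftarrow W\circ G\longrightarrow\Delta\circ G=G|_B.
\end{equation}
The stalk of $W\circ G$ at $z$ is $\RG(Q(z);G)$, so the left arrow is an
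isomorphism by Lemma \ref{lem:hull}. Now \eqref{eq:diag} follows from
\eqref{eq:adj}, and $\iota$ is the inverse of the left arrow followed by the
right one. Since $Q(0)=\{0\}$, both arrows are the identity on stalks at $0$.
\end{proof}

\begin{prp}\label{prp:key}
For $x\in M$ set $\psi=\phi'_x$ and $\Sigma=C_M(\supp(F))_x\subset(T_MX)_x$.
\begin{enumerate}
\item[\rm(i)] If $\Sigma$ contains no eigenvector of $\psi$ with eigenvalue in
$[1,\infty)$, then
\begin{equation}
I^+_x(LC(F,\Phi))=\tr(\Phi_x\colon F_x\to F_x).
\end{equation}
\item[\rm(ii)] If $\Sigma$ contains no eigenvector of $\psi$ with eigenvalue in
$[0,1]$, and $(\D F)_x\simeq0$, then $I^-_x(LC(F,\Phi))=0$.
\end{enumerate}
\end{prp}

\begin{proof}
Take coordinates $z=(v,y)$ on $X$ with $x=0$ and $M=\{v=0\}$, and define an
open subset of $B\times B$ by
\begin{equation}\label{eq:O}
O:=\{(z_1,z_2)\ |\ |z_2-tz_1|<2\e(1-t)|z_1|\ \text{for some $t\in[0,1)$}\}.
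\end{equation}
It contains $W\setminus\Delta$ and does not meet $\Delta$. In case (i) we set
$\sigma=\sigma_+$. In case (ii) we set $\sigma=\sigma_-$ and replace $A,W,O$ by
their images under the exchange of the two factors. In both cases the closed
set $H:=(B\times B)\setminus O$ satisfies
\begin{equation}\label{eq:H}
W\cap H=\Delta,\qquad A\cap H=\{(0,0)\}.
\end{equation}

\medskip\noindent
\emph{Step 1. If $\e$ and $B$ are small, then $e$ factors through $K\to K_H$.}
Since $e$ factors through $K_\Gamma$, it suffices to show that $O$ does not
meet $\Gamma\cap\supp(K)$. If this fails for arbitrarily small $\e$ and $B$,
there are sequences $\e\to0$, $t\in[0,1)$ and $z=(v,y)\to0$ in $\supp(F)$ for
which the inequality in \eqref{eq:O} holds. Here $(z_1,z_2)=(\phi(z),z)$ in
case (i) and $(z_1,z_2)=(z,\phi(z))$ in case (ii). That inequality implies
$|z_1-z_2|>(1-2\e)(1-t)|z_1|$, and therefore
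\begin{equation}
|z_2-tz_1|<\frac{2\e}{1-2\e}\,|z_1-z_2|.
\end{equation}
As $\phi$ is the identity on $M$, the quantity $|z_1-z_2|=|\phi(z)-z|$ is at
most a constant times $|v|$. Hence $v\neq0$ and $z_2-tz_1=o(|v|)$. Moreover
\begin{equation}\label{eq:taylor}
\text{the $v$-component of $\phi(z)$ is $\psi v+o(|v|)$ as $z\to0$.}
\end{equation}
Passing to a subsequence, we may assume $v/|v|\to\bar v\in\Sigma$ and
$t\to\bar t\in[0,1]$. In the limit we get $\bar v=\bar t\psi\bar v$ in case (i)
and $\psi\bar v=\bar t\bar v$ in case (ii). This contradicts the hypothesis.

\medskip\noindent
\emph{Step 2. If $\e$ and $B$ are small, then $T_\sigma(K)$ and $T_\sigma(K_H)$
vanish on $(M\cap B)\setminus\{0\}$.}
For $T_\sigma(K)$ this follows from Proposition \ref{prp:facts} (iii) and Lemma
\ref{lem:radial}. By the triangle $K_O\to K\to K_H\overset{+1}{\to}$, it
remains to treat $T_\sigma(K_O)$. Regard $\sigma_+(y)\in\Lb$ as a covector on
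$X$. Then $\langle y,\sigma_+(y)\rangle=|y|^2$ and $|\sigma_+(y)|\leq C|y|$ for
a constant $C$, and we require $2\e C<1$. Let $y\in(M\cap B)\setminus\{0\}$. In
case (i), \eqref{eq:O} shows that $C_\Delta(\overline O)_y$ consists of
nonnegative multiples of vectors $y+b$ with $|b|\leq2\e|y|$, and
\begin{equation}
\langle y+b,\sigma_+(y)\rangle\geq(1-2\e C)|y|^2>0.
\end{equation}
In case (ii) the cone and the covector both change sign. So in either case
$\overline O$ is one of the sets $S$ in \eqref{eq:stalk} for $p=\sigma(y)$. As
$K_O$ is supported in $\overline O$, we obtain
$T_\sigma(K_O)_y\simeq(K_O)_{(y,y)}=0$.

\medskip\noindent
\emph{Step 3. Moving $u$ off the diagonal.}
Fix $\e$ and $B$ as in Steps 1 and 2, with $B$ so small that Lemma
\ref{lem:diag} applies to $G=F$ and to $G=\D F$. There is a class
$u_0\in H^0_A(K)$ with the same image as $u$ in $H^0_W(K)$. In case (i) it is
the class $\iota$ of Lemma \ref{lem:diag}. In case (ii) we exchange the factors
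and apply the lemma to $G=G'=\D F$. Since $(\D F)_0\simeq0$ it gives
$H^0_W(K)=0$, and we take $u_0=0$.

Let $\bar u$ and $\bar u_0$ be the images of $u$ and $u_0$ under $K\to K_H$. By
\eqref{eq:H} we have
\begin{equation}
H^0_W(K_H)=H^0_\Delta(K_H)=H^0(B;\delta^!K_H),\qquad
H^0_A(K_H)=H^0_{\{0\}}(B;\delta^!K_H).
\end{equation}
Thus $\bar u$ is obtained from $\bar u_0$ by forgetting the support. By Steps 1
and 2, $I^\pm_x(LC(F,\Phi))$ is the image of $\bar u$ under
\begin{equation}
\begin{split}
H^0(B;\delta^!K_H)\longrightarrow{}&H^0(M\cap B;T_\sigma(K_H))\\
={}&H^0_{\{0\}}(M\cap B;T_\sigma(K_H))
\overset{e}{\longrightarrow}H^0_{\{0\}}(M;\omega_M).
\end{split}
\end{equation}
Since the middle groups are equal, we may start from $\bar u_0$ and keep the
support $\{0\}$ throughout. The naturality of \eqref{eq:nat} then gives
\begin{equation}
I^\pm_x(LC(F,\Phi))=e(u_0)\in H^0_A(h_*\omega_X)=H^0_{\{0\}}(X;\omega_X)=\Comp.
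\end{equation}
This proves (ii).

\medskip\noindent
\emph{Step 4. The value of $e(u_0)$ in case {\rm(i)}.}
Set $P=F_0$ and let $\rho\colon F\to P_{\{0\}}$ be the restriction. The first
isomorphism in \eqref{eq:diag} is natural in $G$ and $G'$. Hence $u_0$ is the
image of the canonical element $\id_P\in H^0(P\otimes P^*)$ under
\begin{equation}
\iota\boxtimes\D\rho\colon(P\otimes P^*)_A
=P_B\boxtimes\D(P_{\{0\}})\longrightarrow K.
\end{equation}
We have $A\cap\Gamma=\{(0,0)\}$, and $\iota$ and $\rho$ are the identity on
stalks at $0$. Therefore $e\circ(\iota\boxtimes\D\rho)$ is the restriction to
this point, followed by
\begin{equation}
P\otimes P^*\xrightarrow{\Phi_0\otimes\id}P\otimes P^*
\xrightarrow{\text{pairing}}\Comp=\RG_{\{0\}}(X;\omega_X).
\end{equation}
This composite sends $\id_P$ to $\tr(\Phi_0)$.
\end{proof}

\section{Hyperbolic localization and the main theorem}\label{sec:hyp}

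Fix $x\in M$ and set $N=(T_MX)_x$ and $\psi=\phi'_x$. Let $E_0\subset N$ be the
sum of the generalized eigenspaces of $\psi$ for the eigenvalues in
$(1,\infty)$. A $\psi$-invariant subspace $E\subset N$ is called expanding if
$E\supset E_0$ and $\psi|_E$ has no eigenvalue in $[0,1]$. The fibers of the
expanding subbundles of \cite{IMT} are of this kind. For $G\in\Dc(X)$ we set
\begin{equation}
\Theta_E(G):=\RG_c(E;\nu_M(G)|_E).
\end{equation}
Its cohomology is finite-dimensional. A morphism $\phi^{-1}G\to G'$ induces
$(\phi')^{-1}\nu_M(G)\to\nu_M(G')$. Since $\psi|_E$ is invertible, it also
induces $\Theta_E(G)\to\Theta_E(G')$.

\begin{dfn}[\cite{IMT}]\label{dfn:theta}
We denote by $\theta(F,\Phi)(x)$ the trace of the endomorphism of $\Theta_E(F)$
induced by $\Phi$.
\end{dfn}

\begin{lem}[{\cite{K}, \cite[Section 9.6]{KS}}]\label{lem:indep}
This number does not depend on $E$.
\end{lem}

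\begin{proof}
We include the short argument. Set $G=\nu_M(F)|_{E\setminus E_0}$. By the long
exact sequence for $E_0\subset E$, it suffices to show that the trace on
$\RG_c(E\setminus E_0;G)$ is zero. Let $q\colon E\setminus E_0\to S$ be the
projection to the sphere of rays in $E/E_0$. As $G$ is conic, $Rq_!G$ is
$\Real$-constructible. The automorphism $\psi|_E$ induces a map
$\bar\psi\colon S\to S$, and our trace is the global trace of the induced
morphism $\bar\psi^{-1}Rq_!G\to Rq_!G$. Now $\psi$ has no positive eigenvalue
on $E/E_0$, so $\bar\psi$ has no fixed point. The trace is therefore zero by
the Lefschetz theorem \cite[Proposition 9.6.2]{KS}.
\end{proof}

Write $N=N_+\oplus N_-$, where $N_+$ corresponds to the eigenvalues of modulus
$>1$ and $N_-$ to those of modulus $\leq1$. The subspace $N_+$ is expanding,
and we set $\Theta=\Theta_{N_+}$. There are Euclidean norms on $N_\pm$ and
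constants $1<a<b$ such that
\begin{equation}\label{eq:norm}
|\psi v_-|\leq a|v_-|,\qquad|\psi v_+|\geq b|v_+|\qquad(v_\pm\in N_\pm).
\end{equation}
Choose coordinates $(v_+,v_-,y)$ on $X$, centered at $x$, in which
$M=\{v_+=0,\ v_-=0\}$ and which induce this splitting of $N$. For $\eta>0$
define the open wedge
\begin{equation}
U_\eta:=\{(v_+,v_-,y)\ |\ |v_-|<\eta|v_+|\}.
\end{equation}
Fix $\kappa$ with $1<\kappa<b/a$. On $U_{\kappa\eta}$ the error term in
\eqref{eq:taylor} is $o(|v_+|)$, so \eqref{eq:norm} shows that for each $\eta$
\begin{equation}\label{eq:inv}
\phi(U_{\kappa\eta})\subset U_\eta\quad\text{near $x$.}
\end{equation}
In particular, Section \ref{sec:add} applies near $x$ to $U:=U_1$ and its
complement $Z$. Note that $Z$ contains $M$.

\begin{lem}\label{lem:theta}
We have $\theta(F,\Phi)(x)=\tr(\Phi^Z_x\colon F^Z_x\to F^Z_x)$.
\end{lem}

\begin{proof}
Set $\dot N_+=N_+\setminus\{0\}$. By conicness there is a triangle
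\begin{equation}\label{eq:tri}
\Theta(G)\longrightarrow G_x\longrightarrow\RG(\dot N_+;\nu_M(G))
\overset{+1}{\longrightarrow},
\end{equation}
natural in $G$. The normal cone of $Z$ does not meet $\dot N_+$. Hence
$\Theta(F^Z)\simeq F^Z_x$, compatibly with the endomorphisms. It remains to
show that the trace on $\Theta(F^U)$ is zero. We shall see that $\Phi$ acts
nilpotently on its cohomology.

Fix $j$ and set $R_\eta=H^j\Theta(F^{U_\eta})$. We claim that
\begin{equation}\label{eq:lim}
\varinjlim_{\eta\to0}R_\eta=0
\end{equation}
(this is a case of the stalk formula in \cite[Section 5]{IMT}). For
$G=F^{U_\eta}$ the third term of \eqref{eq:tri} is $\RG(\dot N_+;\nu_M(F))$.
Since $\dot N_+/\Real_{>0}$ is compact, its cohomology is the inductive limit
of the cohomology of the conic open neighborhoods of $\dot N_+$ in $T_MX$. By
Proposition \ref{prp:facts} (v), it is therefore
$\varinjlim_\Omega H^*(\Omega;F)$, where $\Omega$ runs over the open sets with
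$C_M(X\setminus\Omega)\cap\dot N_+=\emptyset$. The sets $B\cap U_\eta$, for
balls $B$ centered at $x$, belong to this family. They are cofinal in it:
otherwise some $X\setminus\Omega$ would contain a sequence tending to $x$ with
$|v_-|/|v_+|\to0$, and its normal cone would meet $\dot N_+$. Thus the second
arrow of \eqref{eq:tri} becomes an isomorphism on cohomology in the limit
$\eta\to0$, which proves \eqref{eq:lim}.

Let $r\colon R_{\kappa\eta}\to R_\eta$ denote the restriction maps. By
\eqref{eq:inv}, pulling back sections by $\phi$ and applying $\Phi$ defines
$\phi^{-1}F^{U_\eta}\to F^{U_{\kappa\eta}}$ near $x$, and hence maps
$\beta\colon R_\eta\to R_{\kappa\eta}$. These commute with $r$, and $\Phi^U$
acts on $R_1$ as $\beta r$. Its $k$-th power is $\beta^kr^k$. Since $R_1$ is
finite-dimensional, \eqref{eq:lim} shows that $r^k$ is zero on $R_1$ for large
$k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
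By Proposition \ref{prp:cc} we can write $LC(F,\Phi)=CC(\alpha)$, where
$\alpha(x)=I^+_x(LC(F,\Phi))$ is a constructible function. Fix $x\in M$ and
take $U$ and $Z$ as above.

We first show that $LC(F^U,\Phi^U)=0$ over a neighborhood of $x$. Let
$x'\in M$ be close to $x$. The normal cone of $\supp(F^U)$ at $x'$ lies in
$\{|v_-|\leq|v_+|\}$. By \eqref{eq:norm} and continuity,
$|(\phi'_{x'}v)_+|>|v_+|$ for every $v\neq0$ in this cone, so it contains no
eigenvector with eigenvalue in $[0,1]$. Moreover $(\D F^U)_{x'}$ is dual to
$\RG_{\{x'\}}(X;\RG_U(F))$, which is zero because $x'\notin U$. Proposition
\ref{prp:key} (ii) gives $I^-_{x'}(LC(F^U,\Phi^U))=0$ for all such $x'$, and
the cycle vanishes near $x$ by Proposition \ref{prp:cc}.

Next, the normal cone of $\supp(F^Z)$ at $x$ lies in $\{|v_-|\geq|v_+|\}$. All
eigenvectors of $\psi$ with eigenvalue in $[1,\infty)$ lie in
$N_+\setminus\{0\}$, hence outside this cone. So Proposition \ref{prp:add},
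Proposition \ref{prp:key} (i) and Lemma \ref{lem:theta} give in turn
\begin{equation}
\alpha(x)=I^+_x(LC(F^Z,\Phi^Z))=\tr(\Phi^Z_x)=\theta(F,\Phi)(x).
\end{equation}
Thus $\theta(F,\Phi)$ is constructible and \eqref{eq:main} holds. Its support
lies in $\supp(F)\cap M$. When this set is compact, \eqref{eq:main2} follows
from \eqref{eq:c} and the last assertion of Proposition \ref{prp:cc}.
\end{proof}

\section{Two examples}

Lemma \ref{lem:theta} computes $\theta(F,\Phi)$ on $X$ itself, by local
cohomology along a single wedge.

\begin{exm}
Let $F=\Comp_X$ with the natural $\Phi$, and set $d=\dim N_+$. Near $x$ the
wedge $U$ retracts onto a sphere in $N_+$. So $F^Z_x\simeq\Comp[-d]$, and
$\Phi$ acts on it by the sign of $\det(\psi|_{N_+})$. We recover the classical
index
\begin{equation}
\theta(F,\Phi)(x)=(-1)^d\,\sgn\det(\psi|_{N_+})=\sgn\det(\id-\psi).
\end{equation}
\end{exm}

\begin{exm}
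Let $X=\Real^2$, $\phi(v,y)=(2v,y)$ and $Y=\{|v|\geq|y|\}$. Since
$\phi(Y)\subset Y$, the sheaf $F=\Comp_Y$ carries a natural morphism $\Phi$.
Here $Z=M=\{v=0\}$ and $Y\cap M=\{0\}$. Near the origin $Y\setminus M$ has two
contractible components, each preserved by $\phi$. Hence
$\theta(F,\Phi)(0)=1-2=-1$ and $LC(F,\Phi)=-[T^*_{\{0\}}M]$, although the trace
of $\Phi$ on the stalk $F_0$ is $+1$.
\end{exm}

\end{document}
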